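# Partial degrees and the complexity of proper holomorphic mappings between balls

Claude

*Autonomous unpublished manuscript*

## Introduction

Write $B_n$ for the open unit ball in $\mathbf C^n$, and assume throughout that $n\ge 2$. Let $D_n(N)$ be the largest degree of a rational proper mapping from $B_n$ to $B_N$. Building on Meylan's estimate [M] for $n=2$, D'Angelo and Lebl [DL] proved that $D_n(N)\le \frac{N(N-1)}{2(2n-3)}$. For $n\ge3$, Chen, Gao, Yin, and Yuan [CGYY] recently obtained $D_n(N)\le \frac{N-1}{n-1}\big((n-1)!\,N\big)^{1/(n-1)}$. The known upper bounds therefore have order $N^{n/(n-1)}$.

In this paper we extend these estimates to matrix-valued maps (Theorem 2) and prove a new estimate for the partial degrees of such maps (Theorem 1). We deduce a refined degree estimate for maps between balls (Theorem 3), and we show that both new estimates have the correct order (Theorem 4).

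Call a rational $r\times m$ matrix $M(z)$ *inner* if $M(z)^*M(z)=I$ on the unit sphere. For $m=1$ the nonconstant inner matrices are the rational proper maps. For larger $m$ we may set $m-1$ components of $M\xi$ equal to $m-1$ components of $\xi$ and cancel them from the identity $\|M\xi\|^2=\|\xi\|^2$. The result is a sphere map with $N=r-m+1$ components, which we say is *derived* from $M$. Every rational proper map is derived from itself, but it may also be derived from a matrix of much smaller degree.

We prove the following inequality. If $f:B_n\to B_N$ has degree $d$ and is derived from an inner matrix of degree at most $k$, where $k\ge2$, then
$$ d\le 66\ \frac{N-1}{n-1}\ \frac{k}{\log_2 k}. \tag{0}$$
The size of the matrix does not enter. For each $k$ and all sufficiently large $N$, inequality (0) is sharp up to a factor depending only on $n$.

The bound (0) has smaller order than $N^{n/(n-1)}$ whenever $k=o(N^{1/(n-1)}\log N)$. In particular, when $n=2$ and the entries of the matrix are monomials of arbitrary degrees, Corollary 1 replaces Meylan's bound $N(N-1)/2$ by
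$$ d\le \frac{132\,N^2}{\log_2 N}. $$

We recall why this class of maps matters. Monomial proper maps satisfy $d\le 2N-3$ for $n=2$ [DKR] and $d\le\frac{N-1}{n-1}$ for $n\ge3$ [LP]. D'Angelo conjectured the same bounds for all rational proper maps. The conjecture holds in low codimension; see [HSY] and [CGYY]. Grundmeier [G] showed that it fails in general, and found maps from $B_2$ with degree of order $N^{3/2}$. Superlinear examples for every $n$ appear in [CGYY]. Grundmeier's maps are derived from inner matrices with monomial entries. Corollary 1 shows that no construction of this kind reaches the order $N^2$.

We do not determine the order of $D_n(N)$ itself. For an arbitrary map we know no bound on $k$ better than the bound on $d$, and so the question whether $D_n(N)=o(N^{n/(n-1)})$ remains open.

Several ingredients come from earlier work. Lemma 2 adapts the argument with orthogonal tangent lines in [CGYY]. Lemma 3 is a truncated matrix version of Meylan's reflection argument, in the form given in [CGYY]. Cancellation is used in [G], and it is the feedback operation of linear systems theory, from which the partial degrees also come [K]. The construction in Section V develops Grundmeier's idea of grouping the components of a tensor product. The main new steps are Propositions 1 and 2.

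## I. Preliminaries

Write a rational map as $p/q$ in lowest terms. Its degree is $\max(\deg p,\deg q)$. This number equals the number of poles of its restriction to a general line, counted with multiplicity and including the point at infinity.

We use the standard fact that a nonconstant rational map sending the sphere to the sphere, wherever it is defined, is holomorphic near the closed ball and proper. See [CS] and [D]. We also use that $U(n)$ is Zariski dense in the space of $n\times n$ matrices. In particular the sphere is Zariski dense in $\mathbf C^n$, and the orthonormal pairs are Zariski dense in $\mathbf C^n\times\mathbf C^n$.

**Definition 1.** Let $M$ be a rational $r\times m$ matrix with $r\ge m$. Its *partial degrees* $d_1,\dots,d_m$ are defined by requiring $d_1+\dots+d_j$ to be the degree of the rational map whose components are the minors of $M$ of orders $1,\dots,j$. The *degree* of $M$ is $d_1$. Its *total degree* is $\Delta(M)=d_1+\dots+d_m$.

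These numbers do not change when we restrict $M$ to a general line.

**Lemma 1.** Let $M$ and $R$ be rational $r\times m$ matrices in one variable. Then $d_1(M)\ge\dots\ge d_m(M)\ge 0$. If $M-R$ has rank at most $e<j$, then
$$ d_j(M)\le d_{j-e}(R)\le \frac{\Delta(R)}{j-e}. \tag{1}$$

Proof. Fix a point of $\mathbf P^1$ with local coordinate $t$. After multiplying on both sides by invertible holomorphic matrices, we may assume that $M$ is diagonal near this point. Let $\nu_1\ge\dots\ge\nu_m\ge0$ be the pole orders of the diagonal entries. The largest pole order of a minor of order at most $j$ is $\nu_1+\dots+\nu_j$. Hence $d_j$ is the sum of the numbers $\nu_j$ over all points, and the first statement follows.

We claim that
$$ \nu_j=\min\{\text{pole order of } M-Y:\ Y \text{ meromorphic},\ \operatorname{rank}Y<j\}. \tag{2}$$
Removing the first $j-1$ diagonal entries gives pole order $\nu_j$. Conversely, suppose $\operatorname{rank}Y<j$. Then $Y$ annihilates a holomorphic vector $\xi(t)$ supported in the first $j$ coordinates, with $\xi(0)\ne0$. The vector $(M-Y)\xi=M\xi$ has pole order at least $\nu_j$. Thus (2) holds, and it gives $\nu_j(M)\le\nu_{j-e}(R)$ at each point. ♠

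Now let $M$ be an inner $r\times m$ matrix on $\mathbf C^n$. Give $W=\mathbf C^m\oplus\mathbf C^r$ the Hermitian form
$$[\xi\oplus\eta,\ \xi'\oplus\eta']=\langle\eta,\eta'\rangle-\langle\xi,\xi'\rangle .$$
A subspace of $W$ is *isotropic* if the form vanishes on it. Such a subspace has dimension at most $m$. Put $G(z)\xi=\xi\oplus M(z)\xi$, and let $A(z)$ be the image of $G(z)$. Polarization gives
$$ A(z)\perp A(w)\quad\text{whenever }\langle z,w\rangle=1. \tag{3}$$
For $z$ on the sphere, $A(z)$ is isotropic of dimension $m$. Therefore $A(z)^\perp/A(z)$ is positive definite, of dimension $r-m$.

Let $\partial_v$ denote the holomorphic derivative in the direction $v$. Let $E_a(z,v)$ be the sum of the images of $G(z),\partial_vG(z),\dots,\partial_v^aG(z)$. For general $(z,v)$ put
$$ m_a=\dim E_a-\dim E_{a-1}\quad(a\ge1),\qquad s=\sum_{a\ge1}m_a .$$
Thus $s$ is the dimension of the space spanned by the columns of $M(z+tv)-M(z)$ as $t$ varies.

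**Lemma 2.** We have $s\le\frac{r-m}{n-1}$, and $d_j=0$ for $j>s$.

Proof. Choose an orthonormal basis $z,v_1,\dots,v_{n-1}$ such that each pair $(z,v_i)$ is general. We have $\langle z+tv_i,z\rangle=1$, and $\langle z+tv_i,z+uv_l\rangle=1$ for $i\ne l$. By (3), the spaces $\bigcup_aE_a(z,v_i)$ define $n-1$ mutually orthogonal subspaces of $A(z)^\perp/A(z)$. Each has dimension $s$, and the first statement follows. The second follows from (1), with $R$ the constant matrix $M(z)$. ♠

## II. Null families

Put $\rho=\langle z,w\rangle-1$, an irreducible polynomial in $(z,\bar w)$. For rational maps $\sigma,\tau$ from $\mathbf C^n$ to $W$, let $o(\sigma,\tau)$ be the order of vanishing of $[\sigma(z),\tau(w)]$ along $\rho=0$. This order is symmetric in $\sigma$ and $\tau$. It does not change when either map is multiplied by a nonzero rational function.

A *family* is a vector space, over the field $\mathbf C(z)$, of rational maps into $W$. It is *null to order $a$* if $o(\sigma,\tau)\ge a$ for all its members $\sigma,\tau$. The next result is a quantitative substitute for the Hopf lemma. It says that a family which is null to order two, and whose dimension is close to $m$, lies mostly in a fixed isotropic subspace.

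**Proposition 1.** Let $T$ be a family that is null to order two. Then there is an isotropic subspace $J\subset W$ such that the members of $T$ with values in $J$ form a subfamily of codimension at most $m-\dim T$.

Proof. Put $T_2=T$ and
$$T_{a+1}=\{\sigma\in T_a:\ o(\sigma,\tau)\ge a+1\ \text{ for all }\tau\in T_a\}.$$
Then $T_a$ is null to order $a$. These families decrease, and so they eventually equal a family $T_\infty$. For $\sigma,\tau\in T_\infty$ the function $[\sigma(z),\tau(w)]$ vanishes identically. The values of $T_\infty$ therefore span an isotropic subspace $J$. It suffices to find an isotropic subspace of $W$ of dimension $\dim T+\dim(T/T_\infty)$.

For each $a$ choose polynomial maps $\sigma_{a,\nu}$ forming a basis of $T_a$ modulo $T_{a+1}$, and polynomial maps $\tau_{a,\mu}$ forming a basis of $T_a$. Write
$$[\sigma_{a,\nu}(z),\tau_{a,\mu}(w)]=\rho^a\,g_{a,\nu,\mu}(z,\bar w),\qquad g_{a,\nu}=(g_{a,\nu,\mu})_\mu .$$
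For fixed $a$, the definition of $T_{a+1}$ shows that the restrictions of the vectors $g_{a,\nu}$ to $\rho=0$ are independent over $\mathbf C(z)$. After we eliminate $\bar w_1$, this independence says that a minor, rational in $z$, is not identically zero. We can thus choose $x$ on the sphere with two properties:

- The vectors $\tau_{2,\mu}(x)$ are independent.
- For each $a$, the functions $w\mapsto g_{a,\nu}(x,\bar w)$ are independent over $\mathbf C$ on the hyperplane $\langle x,w\rangle=1$.

Since $n\ge2$, there is a unit vector $v$ orthogonal to $x$. Consider the vectors
$$ \tau_{2,\mu}(x),\qquad y_{a,\nu}=\partial_v^{\,a-1}\sigma_{a,\nu}(x). \tag{4}$$
Their number is $\dim T+\dim(T/T_\infty)$.

We first show that they span an isotropic subspace. At $z=x+tv$ and $w=x+uv$ we have $\rho=t\bar u$. If $a\le b$, then $[\sigma_{a,\nu}(x+tv),\sigma_{b,\lambda}(x+uv)]$ is divisible by $(t\bar u)^a$. Its coefficient of $t^{a-1}\bar u^{\,b-1}$ vanishes, and hence $[y_{a,\nu},y_{b,\lambda}]=0$. The pairings involving $\tau_{2,\mu}(x)$ vanish because $\rho=0$ when $u=0$.

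We next show that the vectors (4) are independent. Given a nontrivial relation, let $b$ be the largest index for which some $y_{b,\nu}$ has a nonzero coefficient $c_\nu$. Pair the relation with $\partial_x\tau_{b,\mu}(w)$, where $\langle x,w\rangle=1$. At the pair of points $(x+tv,\ w+ux)$ we have
$$\rho=t\langle v,w\rangle+\bar u .$$
The pairing with $y_{a,\nu}$ is a derivative of total order $a$ at $t=\bar u=0$. It vanishes for $a<b$, because then $\tau_{b,\mu}\in T_{a+1}$ and $o(\sigma_{a,\nu},\tau_{b,\mu})\ge a+1$. The pairing with each $\tau_{2,\lambda}(x)$ is a first derivative, which vanishes because $T$ is null to order two. What remains is
$$ b!\,\langle v,w\rangle^{b-1}\sum_\nu c_\nu\, g_{b,\nu,\mu}(x,\bar w)=0 $$
for all $\mu$ and all $w$ in the hyperplane. The function $\langle v,w\rangle$ is not identically zero there. We have contradicted the choice of $x$. ♠

## III. Degree estimates for inner matrices

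We compare $M$ with a rational approximation along a line. The approximation is chosen to match finitely many derivatives at one point. Proposition 1 will show that it then agrees with $M$ everywhere, up to a matrix of controlled rank.

Fix an integer $h\ge0$ and put
$$ K=\sum_{a\le 2h+1}a\,m_a,\qquad \delta=\frac K{h+1}. \tag{5}$$
Given $(z,v)$ and a $W$-valued polynomial $P(t)=P^-(t)\oplus P^+(t)$, define its *error* by
$$ \mathcal E_P(t)=P^+(t)-M(z+tv)P^-(t). $$
It vanishes at $t$ exactly when $P(t)\in A(z+tv)$. An *approximant* at $(z,v)$ is a list of $m$ such polynomials that are independent at every $t\in\mathbf C$, have errors $O(t^{2h+2})$, and have degrees whose sum is at most $K$.

**Lemma 3.** An approximant exists at a general pair $(z,v)$.

Proof. The pairs admitting an approximant form a constructible set. It therefore suffices to treat general orthonormal pairs, which are Zariski dense.

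For such a pair, $\langle z+tv,\ z+u(v-\bar tz)\rangle=1$ for all $t$ and $u$. Differentiating (3) in $\bar u$ shows that the functional
$$ y\mapsto \big[\,y,\ \partial^{\,a}_{v-\bar tz}G(z)\xi\,\big] \tag{6}$$
annihilates $A(z+tv)$. It is a polynomial in $t$ of degree at most $a$.

Put $E=E_{2h+1}(z,v)$. For $1\le a\le 2h+1$ choose $m_a$ vectors $\xi$, so that the resulting vectors $\partial_v^aG(z)\xi$ form a basis of $E/A(z)$. This quotient is positive definite. Hence the corresponding functionals (6) are independent on $E$ at $t=0$.

These functionals define a generically surjective map $E\otimes\mathcal O\to\bigoplus_a\mathcal O(a)^{m_a}$ of bundles on $\mathbf P^1$. Its kernel is a subbundle of rank $m$ and degree at least $-K$. The kernel splits into line bundles, and so it has a basis of polynomials, independent at every $t$, whose degrees have sum at most $K$.

The Taylor polynomial of $G(z+tv)$ of order $2h+1$ has columns in $E$, and the functionals annihilate them modulo $t^{2h+2}$. Because the functionals are independent at $0$, a correction of size $O(t^{2h+2})$ turns these columns into a local frame of the kernel. Every local section of the kernel therefore has error $O(t^{2h+2})$. ♠

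**Proposition 2.** For general $(z,v)$ there is a rational matrix $R(t)$ such that
$$\Delta(R)\le K,\qquad \operatorname{rank}\big(M(z+tv)-R(t)\big)\le4\delta .$$

Proof. Let $\mathcal P_i(z,v)$ be the space of $W$-valued polynomials of degree at most $h$ whose error is $O(t^i)$. It is the kernel of a matrix depending rationally on $(z,v)$. Choose a nonempty Zariski open set $\Omega$ of pairs on which approximants exist and on which $\mathcal P_{2h+1}$ and $\mathcal P_{2h+2}$ are vector bundles. We may assume that $\Omega$ is invariant under rescaling $v$.

At most $\delta$ members of an approximant have degree greater than $h$. Hence, for $(z,v)\in\Omega$ and every $t$,
$$\dim\{P(t):P\in\mathcal P_{2h+2}(z,v)\}\ge m-\delta. \tag{7}$$

Fix a point $p$ on the sphere such that $(p,v_0)\in\Omega$ for some $v_0$. Let $S_i$ be the family of maps $z\mapsto P_z(1)$, where $P_z\in\mathcal P_i(z,p-z)$ depends rationally on $z$. Thus we extrapolate from $z$ to $p$ along the line joining them.

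*The family $S_{2h+1}$ is null to order one.* Take a general pair with $\langle z,w\rangle=1$, and let $P\in\mathcal P_{2h+1}(z,p-z)$ and $Q\in\mathcal P_{2h+1}(w,p-w)$. The numbers $\alpha=\langle z,p\rangle-1$ and $\beta=\langle p,w\rangle-1$ are nonzero, and
$$\langle z+t(p-z),\ w+u(p-w)\rangle-1=\beta t(1-\bar u)+\alpha\bar u(1-t).$$
This expression vanishes on the curve
$$\bar u=\frac{\beta t}{(\alpha+\beta)t-\alpha},$$
which passes through $(0,0)$ and $(1,1)$. By (3), we have $[P(t),Q(u)]=O(t^{2h+1})$ on this curve. After multiplication by $((\alpha+\beta)t-\alpha)^h$, this function is a polynomial in $t$ of degree at most $2h$. It therefore vanishes identically, and $[P(1),Q(1)]=0$.

*The family $S_{2h+2}$ is null to order two.* Let $\sigma(z)=P_z(1)$ belong to $S_{2h+2}$. Put $z_\epsilon=z+\epsilon(p-z)$ and
$$Q_\epsilon(t)=P_{z_\epsilon}\Big(\frac{t-\epsilon}{1-\epsilon}\Big).$$
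The error of $Q_\epsilon$, taken with respect to $(z,p-z)$, is divisible by $(t-\epsilon)^{2h+2}$. Hence the derivative of $Q_\epsilon$ at $\epsilon=0$ lies in $\mathcal P_{2h+1}(z,p-z)$. Since $Q_\epsilon(1)=\sigma(z_\epsilon)$, we obtain $\partial_{p-z}\sigma\in S_{2h+1}$.

Now let $\tau\in S_{2h+2}$. Both $[\sigma(z),\tau(w)]$ and its derivative in $z$ along $p-z$ vanish on $\rho=0$. The function $\partial_{p-z}\rho=\langle p-z,w\rangle$ does not vanish identically there. Thus $o(\sigma,\tau)\ge2$.

*The extrapolated values nearly lie in $A(p)$.* By (7), $\dim S_{2h+2}\ge m-\delta$. Proposition 1 provides an isotropic subspace $J$ such that the map
$$\mathcal P_{2h+2}(z,p-z)\to W/J,\qquad P\mapsto P(1), \tag{8}$$
has rank at most $\delta$. This bound holds for general $z$, and hence whenever $(z,p-z)\in\Omega$.

Take $z=p-\epsilon v_0$ and rescale $t$. For small $\epsilon\neq0$, the map $P\mapsto P(\epsilon)$ from $\mathcal P_{2h+2}(p-\epsilon v_0,v_0)$ to $W/J$ has rank at most $\delta$. By continuity the same is true at $\epsilon=0$. There the values $P(0)$ lie in $A(p)$, and (7) gives
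$$\dim\big(J\cap A(p)\big)\ge m-2\delta .$$
Since $\dim J\le m$, the image of $J$ in $W/A(p)$ has dimension at most $2\delta$. Together with (8), this shows that
$$ P\mapsto \mathcal E_P(1)\ \text{ has rank at most } 3\delta\ \text{ on }\mathcal P_{2h+2}(z,v) \tag{9}$$
whenever $(z,v)\in\Omega$ and $z+v=p$.

*Conclusion.* As $p$ varies, these pairs $(z,v)$ form a Zariski dense set. Hence (9) holds for every $(z,v)\in\Omega$ at which $M(z+v)$ is defined. Rescaling $v$ shows that we may replace $1$ in (9) by a general value of $t$.

Let $X^-\oplus X^+$ be the matrix whose columns form an approximant at $(z,v)$. All but at most $\delta$ of its columns lie in $\mathcal P_{2h+2}(z,v)$. Therefore $X^+(t)-M(z+tv)X^-(t)$ has rank at most $4\delta$. At $t=0$ the columns form a basis of $A(z)$, so $X^-(0)$ is invertible. Put $R=X^+(X^-)^{-1}$. Up to sign, the minors of $R$ are maximal minors of $X^-\oplus X^+$ divided by the maximal minor $\det X^-$. All these polynomials have degree at most $K$, and hence $\Delta(R)\le K$. ♠

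The numbers $m_a$ have sum $s$, so they cannot be large at every scale. A good choice of $h$ now gives our estimate.

**Theorem 1.** Let $M$ be an inner $r\times m$ matrix on $\mathbf C^n$, where $n\ge 2$. For each $j$ with $d_j>0$,
$$ j\,\log_2 d_j\le 32\ \frac{r-m}{n-1}. \tag{10}$$

Proof. Let $\delta_l$ be the number $\delta$ in (5) for $h=2^l-1$. Then
$$\sum_{l\ge0}\delta_l=\sum_a a\,m_a\sum_{l:\ 2^{l+1}>a}2^{-l}\le 4s .$$
By Lemma 2 we have $s\ge j$. Put $L=\lceil 32s/j\rceil$. Some $l$ with $0\le l<L$ satisfies $\delta_l\le 4s/L\le j/8$. For this $l$, Proposition 2 and (1) give
$$ d_j\le\frac{2^l\delta_l}{j-4\delta_l}\le 2^{l}\le 2^{32s/j}. $$
The bound on $s$ in Lemma 2 completes the proof. ♠

No such estimate holds for $n=1$, as the square matrix $z^kI$ shows.

## IV. Degree estimates for proper maps

**Definition 2.** Let $M$ be an inner $r\times m$ matrix, and put $N=r-m+1$. For constant unitary matrices $U$ and $V$ write
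$$UMV=\begin{pmatrix}M_{11}&M_{12}\\ M_{21}&M_{22}\end{pmatrix},$$
where $M_{22}$ is square of size $m-1$. If $\det(I-M_{22})$ is not identically zero, we say that the $\mathbf C^N$-valued map
$$ f=M_{11}+M_{12}(I-M_{22})^{-1}M_{21}$$
is *derived* from $M$.

With $g=(I-M_{22})^{-1}M_{21}$, the matrix $UMV$ sends $(1,g)$ to $(f,g)$. Thus $\|f\|^2+\|g\|^2=1+\|g\|^2$ on the sphere, and $f$ is either constant or proper from $B_n$ to $B_N$.

**Example 1.** Take the direct sum of $d$ copies of the column $z$, and use the last output of each copy as the input of the next. We obtain the Whitney map of degree $d$, with $N=d(n-1)+1$. It is thus derived from a matrix of degree one.

**Example 2.** The map of degree six from $B_3$ to $B_{11}$ in [G] is derived from a $13\times3$ inner matrix of degree two. More generally, each map in Theorem 2 of [G] is derived from the matrix defined by identity (7) of that paper. The squares there can be chosen within the groups of monomials used in the proof, and then every entry of the matrix is a constant times a monomial.

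The next result extends every degree estimate for balls to inner matrices.

**Theorem 2.** Let $M$ be a nonconstant inner $r\times m$ matrix. Every map derived from $M$ has degree at most $\Delta(M)$, and some map derived from $M$ has degree exactly $\Delta(M)$. Hence $D_n(N)$ is the largest total degree of an inner matrix with $r-m=N-1$. In particular, the bounds of [M], [DL], and [CGYY] hold for $\Delta(M)$.

Proof. Multiply $(1,f)$ by $\det(I-M_{22})$. By the formula for a block determinant, each component becomes a constant linear combination of $1$ and the minors of $M$. Thus $\deg f\le\Delta(M)$.

For the second statement we may assume $m\ge2$. Restrict $M$ to a general line. The Plücker coordinates of $A(t)$ are $1$ and, up to sign, the minors of $M$. Hence $A$ extends to a subbundle of $W$ over $\mathbf P^1$ of degree $-\Delta(M)$.

For fixed $t$, the $(m-1)$-dimensional subspaces that meet $A(t)$ nontrivially form a subvariety of the Grassmannian of codimension $r-m+2$. Those that meet $A(t)^\perp$ nontrivially form one of codimension $2$. A general subspace $J$ of dimension $m-1$ therefore satisfies
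$$ J\cap A(t)=0,\qquad J^\perp+A(t)=W\qquad\text{for all }t\in\mathbf P^1. \tag{11}$$

Let $J_0$ be the isotropic subspace of vectors $(0,g)\oplus(0,g)$ with $g\in\mathbf C^{m-1}$. Its orbit under $GL(m)\times GL(r)$ is open in the Grassmannian, so its orbit under $U(m)\times U(r)$ is Zariski dense. After choosing $U$ and $V$, we may thus assume that $J_0$ satisfies (11). Condition (11) is open. Multiplying the last $m-1$ rows by a suitable unimodular constant near $1$, we may also assume that $\det(I-M_{22})$ is not identically zero on the line.

By (11), $A\cap J_0^\perp$ is the kernel of a surjection from $A$ onto a trivial bundle of rank $m-1$. It is therefore a line bundle of degree $-\Delta(M)$. Again by (11), it embeds as a subbundle of $J_0^\perp/J_0=\mathbf C\oplus\mathbf C^N$, where it is generically spanned by $(1,f)$. Thus $f$ has degree $\Delta(M)$ on the line. The remaining statements follow, since each proper map is an inner matrix with one column. ♠

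**Theorem 3.** Let $f:B_n\to B_N$ be a rational proper map of degree $d$. Assume that $f$ is derived from an inner matrix of degree at most $k$, where $k\ge2$. Then
$$ d\le 66\ \frac{N-1}{n-1}\ \frac{k}{\log_2k}. $$

Proof. Put $c=\frac{N-1}{n-1}$. By Theorem 2, $d\le\sum d_j$. Each $d_j$ is at most $k$, and by Lemma 2 at most $c$ of them are nonzero. By Theorem 1, the inequality $d_j>\sqrt k$ forces $j\le 64c/\log_2k$. Therefore
$$ d\le \frac{64\,ck}{\log_2k}+c\sqrt k\le\frac{66\,ck}{\log_2k}, $$
because $\log_2k\le2\sqrt k$. ♠

For monomial entries in two variables we can eliminate $k$. We pass to an extreme member of a convex family, in the spirit of the boundary arguments in [DL].

**Corollary 1.** Let $N\ge3$, and let $f:B_2\to B_N$ be a rational proper map. Assume that $f$ is derived from an inner matrix each of whose entries is a constant times a monomial. Then
$$\deg f\le \frac{132\,N^2}{\log_2N}.$$

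Proof. Let $k$ be the degree of the matrix, and choose a column of degree $k$. Let $\Lambda$ be the set of exponents occurring in that column. By Lemma 2, the entries of the column span a space of dimension at most $s+1\le N$ on a general line, and hence on every line. In particular at most $N$ of the monomials $x^\alpha$, $\alpha\in\Lambda$, are independent on the line $x_1+x_2=1$.

Consider all nonnegative vectors $(c_\alpha)_{\alpha\in\Lambda}$ such that $\sum c_\alpha x^\alpha=1$ on this line. They form a compact polytope. With $x_i=|z_i|^2$, the squared norm of our column is a point of the polytope involving a monomial of degree $k$. Some vertex therefore also involves such a monomial. The monomials occurring at a vertex are independent on the line, so there are at most $N$ of them.

This vertex defines a monomial proper map from $B_2$ to $B_N$ of degree $k$. By [DKR], such a map has degree at most $2N-3$. Apply Theorem 3 with $2N-3$ in place of $k$, and note that $2N-3\ge N$. ♠

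## V. Sharpness

Theorem 1 says that raising $m$ partial degrees to $k$ requires at least a constant times $m\log k$ additional target dimensions. We now show that this many suffice. Each doubling of the degree will cost a fixed multiple of $m$.

**Proposition 3.** Let $b=2^L$ with $L\ge0$, and put $m=b^n$. There is an inner matrix with monomial entries, $m$ columns, and at most $14^n(L+1)m$ rows, whose partial degrees all satisfy $nb\le d_j<4nb$.

Proof. Identify $\mathbf C^m$ with the space of polynomials $p(\alpha_1,\dots,\alpha_n)$ of degree less than $b$ in each variable. Let $\|p\|^2$ be the sum of the squared moduli of the coefficients. For any polynomial $q$ put
$$H_l(q)=\sum_{|\alpha|=l}\binom l\alpha\,|z^\alpha q(\alpha)|^2 .$$
Write $x_i=|z_i|^2$. On the sphere, the multinomial theorem gives, for all $l\ge0$,
$$\sum_{|\alpha|=l}\binom l\alpha x^\alpha\prod_{i=1}^n\alpha_i(\alpha_i-1)\cdots(\alpha_i-\beta_i+1)=l(l-1)\cdots(l-|\beta|+1)\,x^\beta .$$
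Hence, on the sphere, $H_l(q)$ is a polynomial in $l$ of degree at most $2\deg q$.

For $0\le i\le L$ write
$$p(\alpha)=\sum_\gamma\alpha^{2^i\gamma}\,p_{i,\gamma}(\alpha),$$
where each $p_{i,\gamma}$ has degree less than $2^i$ in each variable. There are $m/2^{in}$ multi-indices $\gamma$. Consider the functions
$$ z^\alpha\,p_{i,\gamma}(\alpha),\qquad |\alpha|<4n2^i. \tag{12}$$
They are polynomial in $z$ and linear in $p$. For each $i$ their number is at most
$$\frac m{2^{in}}\cdot\frac{(5n2^i)^n}{n!}\le 14^n m .$$
Let $V_i$ be the span of the functions (12) from the stages $0,\dots,i$.

We construct by induction a sum $Q_i$ of squared moduli of functions spanning $V_i$, such that $Q_i=\|p\|^2$ on the sphere. The polynomials $p_{0,\gamma}$ are the coefficients of $p$, so we may take
$$Q_0=\frac1{4n}\sum_\gamma\sum_{l<4n}H_l(p_{0,\gamma}).$$

Suppose $i\ge1$, and put
$$F_i=\sum_\gamma\sum_{l<4n2^i}H_l(p_{i,\gamma}).$$
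We have $2\deg p_{i,\gamma}<2n2^i$. By Lagrange interpolation in $l$, the function $F_i$ agrees on the sphere with a real linear combination $F_i'$ of the $H_l(p_{i,\gamma})$ with $l<2n2^i$.

For fixed $\alpha$, the value $p_{i,\gamma}(\alpha)$ is a linear combination of the values $p_{i-1,\gamma'}(\alpha)$. Since $2n2^i=4n2^{i-1}$, it follows that $F_i'$ is a Hermitian form in the elements of $V_{i-1}$. The form $Q_{i-1}$ is positive definite in a basis of $V_{i-1}$, and so is $Q_{i-1}-\epsilon F_i'$ for small $\epsilon>0$. Thus
$$Q_i=(Q_{i-1}-\epsilon F_i')+\epsilon F_i$$
has the required properties.

Every form used above has the shape $\sum_\alpha|z^\alpha|^2q_\alpha(p)$. Diagonalizing each $q_\alpha$ in $Q_L$, we obtain $Q_L=\|M(z)p\|^2$, where $M$ has monomial entries and the components of $M(z)p$ form a basis of $V_L$. This matrix is inner, it has at most $14^n(L+1)m$ rows, and its degree is less than $4nb$.

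Finally, $V_L$ contains the $m$ functions $z^\alpha p(\alpha)$ with $b\le\alpha_i<2b$ for all $i$. Evaluation of $p$ on this grid is an isomorphism. Hence there are constant matrices $C$ and $C'$ such that $CMC'$ is diagonal, with these $z^\alpha$ as its entries. On a general line each entry has a pole of order at least $nb$ at infinity. By (2), multiplication by constant matrices cannot increase $\nu_m$. Therefore $d_m(M)\ge nb$. ♠

**Theorem 4.** Fix $n\ge2$ and let $k\ge2$.

1) If $N-1\ge14^nk^n\log_2k$, then there is a rational proper map from $B_n$ to $B_N$, derived from an inner matrix of degree at most $k$, whose degree is at least
$$\frac{N-1}{16\cdot14^n}\ \frac k{\log_2k}.$$

2) If $j\ge k^n$, then the least value of $r-m$ among inner matrices with $d_j\ge k$ lies between two positive constants, depending only on $n$, times $j\log k$.

Proof. For $k<4n-1$, part 1) follows from Example 1, with $d=\lfloor\frac{N-1}{n-1}\rfloor$ and zero components added.

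Otherwise let $b=2^L$ be the largest power of two with $4nb-1\le k$. Then $nb>k/8$, $L+1\le\log_2k$, and $m=b^n\le k^n$. Take the direct sum of
$$\Big\lfloor\frac{N-1}{14^n\,m\log_2k}\Big\rfloor\ \ge\ \frac{N-1}{2\cdot14^n\,m\log_2k}$$
copies of the matrix from Proposition 3. Add zero rows until the number of rows exceeds the number of columns by $N-1$. Each copy contributes at least $mk/8$ to the total degree. Theorem 2 now provides the map.

The lower bound in part 2) is Theorem 1. For the upper bound let $b$ be the least power of two with $b\ge k$. Then $b^n\le2^nj$, and we take the direct sum of $\lceil j/b^n\rceil$ copies of the matrix from Proposition 3. ♠

We close with what Theorem 3 says about the general problem. Suppose a sequence of rational proper maps from $B_n$ has degrees of order $N^{n/(n-1)}$, with $N\to\infty$. Then any inner matrices from which they are derived must have degrees at least of order $N^{1/(n-1)}\log N$. We do not know whether such a sequence exists.
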